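\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\comaj}{\operatorname{comaj}}
\newcommand{\AlgR}{$(\Rightarrow)$}
\newcommand{\AlgL}{$(\Leftarrow)$}
\newcommand{\tT}{\mathsf t}
\newcommand{\tB}{\mathsf b}
\newcommand{\tO}{\mathsf o}
\newcommand{\tab}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\title{A strongly polynomial bijection for the content formula\\
for skew semistandard Young tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rubey proved the content formula for skew tableaux by a bijection whose
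number of steps is exponential in the length of the input. We give a
bijection for the same identity which, for a shape with $N$ cells, takes
$O(N^4)$ arithmetic operations in either direction, however large the
entries and their bounds are. The construction extends from skew shapes,
that is, from $321$-avoiding permutations, to all permutations. We also show
that, for large bounds, the formula keeps its product form only in the
$321$-avoiding case.
\end{abstract}

\section{Introduction}
This article gives a fast bijective proof of the identity
\begin{equation}\label{eq:content}
  \sum_{\substack{P\text{ SSYT}\\ \text{of shape }\lambda/\mu}} q^{n(P)}
  =\bigg(\sum_{\substack{R\text{ reverse SSYT}\\ \text{of shape }\lambda/\mu\\
     \text{with }R_{ij}\le a+\mu_i-i}} q^{n(R)}\bigg)
   \prod_{\rho\in\lambda/\mu}\frac1{1-q^{a+c(\rho)}}
\end{equation}
and of its extension to arbitrary permutations. The identity goes back to
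Billey, Jockusch and Stanley~\cite{BJS}; we use the corrected form and the
notation of~\cite{Rubey}.

\begin{dfn}
Let $\lambda/\mu$ be a skew diagram with $N$ cells. The cell $\rho=(i,j)$ in
row $i$ and column $j$ has \emph{content} $c(\rho)=j-i$. We fix an integer
$a$ such that the \emph{level} $d(\rho)=a+c(\rho)$ of every cell is positive.

A \emph{tabloid} $T$ assigns an element $T_\rho$ of $\NN=\{0,1,2,\dots\}$ to
every cell. Its \emph{norm} is $n(T)=\sum_\rho T_\rho$, and its \emph{content
weight} is $w_c(T)=\sum_\rho d(\rho)T_\rho$. It is a \emph{semistandard Young
tableau} (SSYT) if its rows increase weakly and its columns increase strictly.
It is a \emph{reverse SSYT} if its rows decrease weakly and its columns
decrease strictly.

A \emph{flagged tableau} is a reverse SSYT $R$ with $R_\rho<d(\rho)$ for all
$\rho$. Since the first cell of row $i$ has level $a+\mu_i+1-i$, these are the
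tableaux on the right of~\eqref{eq:content}.

An \emph{operation} is an addition, subtraction, multiplication, comparison
or division with remainder of integers.
\end{dfn}

Stanley~\cite[Exercise~7.102\,b]{EC2} asked for a bijective proof
of~\eqref{eq:content}. Rubey~\cite{Rubey} found one by adapting
Krattenthaler's proof~\cite{Kr98} of the hook-content formula, which
corresponds to $\mu=\emptyset$. His bijection sends an SSYT $P$ to a flagged
tableau $R$ and a tabloid $T$ with $n(P)=n(R)+w_c(T)$. For a single cell this
is division with remainder. The algorithm, however, divides by repeated
subtraction: it performs $n(T)$ modified jeu de taquin slides, a number which
is exponential in the number of digits of the input. Our main result removes
the dependence on the entries altogether.

\begin{thm}\label{t:main}
For every skew diagram with $N$ cells and every admissible $a$, the
algorithms of Section~\ref{s:skew} define a bijection between SSYT $P$ and
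pairs $(R,T)$ of a flagged tableau and a tabloid, such that
$n(P)=n(R)+w_c(T)$. The bijection and its inverse take $O(N^4)$ operations, on
integers bounded by a polynomial in $N$, $n(P)$ and the largest level.
\end{thm}

Thus the bijection is strongly polynomial. In Section~\ref{s:perm} we extend
it to the identity of Macdonald, Fomin and Stanley for an arbitrary
permutation (Theorem~\ref{t:perm}). We also determine the permutations for
which that identity has the product form~\eqref{eq:content} for all large $a$
(Theorem~\ref{t:sharp}).

Several bijections are known for related identities between \emph{finite}
sets. Krattenthaler~\cite{Kr99} proves the hook-content formula with the hook
product moved to the other side, and Corteel and Kim~\cite{CK} use his sorting
procedure on skew shapes. Billey, Holroyd and Young~\cite{BHY} prove the
Macdonald--Fomin--Stanley identity with its denominator cleared, and
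Dennin~\cite{Dennin} gives another bijection for $q=1$. To pass from a finite
form to~\eqref{eq:content} one must cancel a common factor from both sides of
a bijection, and the general methods for this give no polynomial time bound.
We know of no earlier bijective proof of~\eqref{eq:content} that is polynomial
in the length of the input, even for rectangles. For running time as a measure
of the quality of a bijection, see~\cite{KP,PakICM}.

Our bijection is a new map. We make no claim about how fast Rubey's map can be
evaluated, and we do not claim that the exponent $4$ is optimal.

\section{A fast bijective proof of Identity~\ref{eq:content}}\label{s:skew}
The objects on both sides of~\eqref{eq:content} split over the connected
components of $\lambda/\mu$, so we assume that $\lambda/\mu$ is connected. Its
levels then form an interval of at most $N$ integers. Let $D$ be the largest
level.

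We work with weighted sets, and weights add in products. We write $q^kA$ for
the set $A$ with all weights raised by $k$, and $\NN_k$ for the set $\NN$ in
which $g$ has weight $kg$. The set $\{0,\dots,k-1\}$ in which $e$ has weight
$e$ is denoted by $[k]$.

The construction has three parts. The first is a slow procedure, which runs in
rounds and removes the cells one at a time. The second is a shortcut to the
next removal, which needs an element of $[k]$ as an additional input. The
third obtains this input from data that are not in use at the moment. Ribbons
are treated separately at the end. The appendix contains an example.

The rounds are built from the involutions of Bender and Knuth~\cite{BK}, in
the same way as promotion is~\cite{Gansner}. They imitate the algebraic proof
of Fomin and Stanley~\cite{FS}, in which one variable is moved past all the
others.

A \emph{corner} of a skew diagram is a cell with neither a left nor an upper
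neighbour. Different corners have different levels. Let $\kappa$ be a diagram
with $k\ge1$ cells, obtained from $\lambda/\mu$ by repeatedly deleting
corners, and let $X(\kappa)$ be the set of its flagged tableaux. We write
$\#_v(R)$ for the number of entries of $R$ equal to $v$.

Fix $j\ge1$ and $R\in X(\kappa)$. An entry $j$ or $j-1$ is \emph{free} if its
column does not contain both values. The free entries of a row, if there are
any, occupy consecutive cells and read $j^u(j-1)^v$, where exponents denote
repetition. We call them a \emph{block}. A block is \emph{stuck} if its first
cell has level $j$.

The first cell of a stuck block contains $j-1$, and so does the rest of the
block. Moreover, this cell is a corner. Indeed, a left neighbour would have
level $j-1$ and an entry at least $j-1$, and an upper neighbour would have
level $j+1$ and hence the entry $j$. So at most one block is stuck. Let
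$m_j(R)$ be its length, or $0$ if there is none. We define two maps.
\begin{itemize}
\item $\tau_jR$ is obtained by replacing every block $j^u(j-1)^v$ that is not
stuck by $j^v(j-1)^u$.
\item For $0\le s<m=m_j(R)$, the filling $\varepsilon_j(R,s)$ is obtained from
$\tau_jR$ by deleting the first cell of the stuck block and writing
$j^{m-1-s}(j-1)^s$ into its other cells.
\end{itemize}

\begin{lem}\label{l:local}
The maps $\tau_j$ and $\varepsilon_j$ affect only the entries $j-1$ and $j$.
Furthermore:
\begin{itemize}
\item[(a)] $\tau_j$ is an involution on $X(\kappa)$ which preserves $m_j$, and
$\#_{j-1}(\tau_jR)=\#_j(R)+m_j(R)$.
\item[(b)] If $\kappa$ has no corner of level $j$, then $m_j(R)=0$. If $\rho$
is a corner of level $j$, then $\varepsilon_j$ is a bijection from
$\{(R,s):0\le s<m_j(R)\}$ onto $X(\kappa-\rho)$, and
$\#_{j-1}(\varepsilon_j(R,s))=\#_j(R)+s$.
\item[(c)] If $\#_{j-1}(R)=0$, then $m_j(R)=0$ and $\tau_j$ turns every $j$
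into $j-1$. If $\#_j(R)=0$ and no cell has level $j$, then $\tau_j$ turns
every $j-1$ into $j$.
\end{itemize}
\end{lem}
\begin{proof}
As in~\cite{BK}, a block can be refilled with any word $j^{u'}(j-1)^{v'}$ of
the same length. The result is a reverse SSYT whose blocks occupy the same
cells. All cells of a block that is not stuck have level greater than $j$, so
they may contain $j$. The entries that are not free come in pairs $j,j-1$.
This proves (a) and (c). It also shows that $\varepsilon_j(R,s)$ is flagged
and has the stated number of entries $j-1$.

To invert $\varepsilon_j$, let $R'\in X(\kappa-\rho)$. The right neighbour of
$\rho$, if it exists, has level $j+1$, so all entries in the row of $\rho$ are
at most $j$. The lower neighbour has level $j-1$, so all entries of the next
row in the column of $\rho$ or further right are at most $j-2$. Hence every
$j$ in the row of $\rho$ is free, and the block of this row starts next to
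$\rho$. Write it as $j^u(j-1)^s$, with $u=s=0$ if there is no block. Fill
$\rho$ and this block with $j-1$. We obtain a flagged tableau $\tilde R$ of
shape $\kappa$ with a stuck block of length $u+s+1$, whose other blocks are
those of $R'$. Thus $(\tau_j\tilde R,s)$ is the unique preimage of $R'$.
\end{proof}

For $0\le j\le D$ put
\[
  n_j(R)=\sum_{v<j}(v+1)\,\#_v(R)+\sum_{v>j}v\,\#_v(R).
\]
Then $n_0(R)=n(R)$. All entries are less than $D$, so $n_D(R)=n(R)+k$.
Lemma~\ref{l:local} gives
\begin{equation}\label{eq:weights}
  n_j(\tau_jR)=n_{j-1}(R)+j\,m_j(R),\qquad
  n_j(\varepsilon_j(R,s))=n_{j-1}(R)+js.
\end{equation}
Let $A_j(\kappa)$ be the set of pairs $(R,T)$ of a flagged tableau and a
tabloid of shape $\kappa$, with the weight $n_j(R)+w_c(T)$. For the empty
diagram it has one element, of weight $0$. Put
\[
  B(\kappa)=\bigsqcup_{\rho\text{ corner of }\kappa}A_{d(\rho)}(\kappa-\rho).
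\]

\begin{thm}\label{t:round}
For $0\le j\le D$, the following algorithm is a weight preserving bijection
\[
  \theta_j\colon A_j(\kappa)\longrightarrow q^kA_0(\kappa)\ \sqcup
  \bigsqcup_{\substack{\rho\text{ corner of }\kappa\\ d(\rho)>j}}
  A_{d(\rho)}(\kappa-\rho).
\]
\end{thm}
\begin{itemize}
\item[\AlgR] FOR $h=j+1,\dots,D$, put $m=m_h(R)$ and do the following.
\begin{itemize}
\item If $\kappa$ has no corner of level $h$, replace $R$ by $\tau_hR$.
\item If $\rho$ is a corner of level $h$ and $T_\rho\ge m$, replace $R$ by
$\tau_hR$ and $T_\rho$ by $T_\rho-m$.
\item If $\rho$ is a corner of level $h$ and $T_\rho<m$, replace $R$ by
$\varepsilon_h(R,T_\rho)$, delete the cell $\rho$ from $T$, and STOP. We call
this an \emph{exit} at $\rho$.
\end{itemize}
\item[\AlgL] Undo these moves in reverse order. An exit is undone by
$\varepsilon_h^{-1}$. Any other move is undone by applying $\tau_h$ and adding
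$m_h(R)$ to the entry of $T$ in the corner of level $h$, if there is one.
\end{itemize}
\begin{proof}
By Lemma~\ref{l:local} and~\eqref{eq:weights}, the move with index $h$ is a
weight preserving bijection from $A_{h-1}(\kappa)$ onto $A_h(\kappa)$ if there
is no corner of level $h$. It is one onto
$A_h(\kappa)\sqcup A_h(\kappa-\rho)$ if $\rho$ is such a corner. Finally,
$A_D(\kappa)=q^kA_0(\kappa)$.
\end{proof}

We call $\theta_0\colon A_0(\kappa)\to q^kA_0(\kappa)\sqcup B(\kappa)$ a
\emph{round}, and we say that the round is \emph{complete} if there is no
exit. Running rounds until an exit occurs, and counting the complete ones,
gives a bijection $A_0(\kappa)\to B(\kappa)\times\NN_k$. The number of rounds
grows with $T$, so we look for a faster bijection between these two sets.

For $S\in X(\kappa)$ we use the notation
\[
  S^0=S,\qquad S^j=\tau_jS^{j-1},\qquad m_j=m_j(S^{j-1}),\qquad
  \alpha_j=\#_j(S^j).
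\]
By Lemma~\ref{l:local}(a) we have $\alpha_j=\alpha_{j-1}-m_j$, and clearly
$\alpha_D=0$. Therefore
\begin{equation}\label{eq:conjugate}
  \alpha_0=\sum_{h=1}^Dm_h\qquad\text{and}\qquad
  \sum_{j=0}^{D-1}\alpha_j=\sum_{h=1}^Dh\,m_h .
\end{equation}
The shortcut cuts an interval into pieces in the two ways given by the second
equation.

\begin{thm}\label{t:shortcut}
The following maps define a weight preserving bijection
$\Psi\colon A_0(\kappa)\times[k]\to B(\kappa)\times\NN_1$ and its inverse.
\end{thm}
\begin{itemize}
\item[\AlgR] Given $(R,T)$ and $e$, let $j$ be the $(e+1)$-st smallest entry
of $R$, counted with multiplicity. Put $S=\tau_1\tau_2\cdots\tau_jR$, so that
$S^j=R$, and put $u=n(R)+e-n(S)$. Write
\begin{equation}\label{eq:u}
  u=\sum_{i<h}i\,m_i+hs+r,\qquad 0\le s<m_h,\quad 0\le r<h.
\end{equation}
Let $\rho$ be the corner of level $h$, let $R'=\varepsilon_h(S^{h-1},s)$, and
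let $T'$ be $T$ without the cell $\rho$. Return
$(R',T')\in A_h(\kappa-\rho)$ and $E=hT_\rho+r$.
\item[\AlgL] Given $(R',T')\in A_h(\kappa-\rho)$ with $h=d(\rho)$, and $E$,
recover $T_\rho$ and $r$ by dividing $E$ by $h$. Recover $S^{h-1}$ and $s$
from $R'$, and then compute $S$, and $u$ from~\eqref{eq:u}. Find $j$ with
$\sum_{i<j}\alpha_i\le u<\sum_{i\le j}\alpha_i$. Return $R=S^j$, the tabloid
$T$, and $e=n(S)+u-n(R)$.
\end{itemize}
\begin{proof}
Let $Y$ be the set of pairs $(S,u)$ with $S\in X(\kappa)$ and
$0\le u<\sum_j\alpha_j$. For a given $S$, let $\beta_j$ be the number of
entries of $S^j$ less than $j$, and put
\[
  W_j=n(S^j)+\beta_j=n_j(S^j)+j\alpha_j .
\]
By~\eqref{eq:weights},
$W_j-W_{j-1}=jm_j+j\alpha_j-(j-1)\alpha_{j-1}=\alpha_{j-1}$. Hence
$W_j=n(S)+\sum_{i<j}\alpha_i$.

A pair $(R,e)$ amounts to a triple $(R,j,f)$ with $0\le f<\#_j(R)$, where $e$
is $f$ plus the number of entries of $R$ less than $j$. For each $j$ the map
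$S\mapsto S^j$ permutes $X(\kappa)$. So these triples correspond to the
triples $(S,j,f)$ with $0\le f<\alpha_j$, and the algorithm computes
\[
  u=W_j+f-n(S)=\sum_{i<j}\alpha_i+f .
\]
Thus $(R,e)\mapsto(S,u)$ is a bijection $X(\kappa)\times[k]\to Y$.

By~\eqref{eq:conjugate}, the elements of $Y$ correspond
through~\eqref{eq:u} to the quadruples $(S,h,s,r)$ with $0\le s<m_h$ and
$0\le r<h$. By Lemma~\ref{l:local}(b), these correspond to the triples
$(\rho,R',r)$, where $\rho$ is a corner, $R'\in X(\kappa-\rho)$ and
$0\le r<d(\rho)$. Lastly, $(T_\rho,r)\mapsto E$ is a bijection onto $\NN$.
By~\eqref{eq:weights},
\[
  n_h(R')+r=n(S)+\sum_{i<h}i\,m_i+hs+r=n(S)+u=n(R)+e,
\]
so the weight is preserved.
\end{proof}

As stated, these algorithms contain loops of length $D$. Most of their steps
can be skipped.

\begin{lem}\label{l:cost}
\begin{itemize}
\item[(a)] $\theta_j$, $\Psi$ and their inverses take $O(N^2)$ operations.
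\item[(b)] Up to $D$ consecutive rounds, stopping at the first exit, can be
performed or undone with $O(N^4)$ operations.
\end{itemize}
\end{lem}
\begin{proof}
(a) A single map $\tau_h$ or $\varepsilon_h^{\pm1}$ takes $O(N)$ operations.
Suppose that we apply the maps $\tau_h$ for consecutive increasing values of
$h$. When $\tau_h$ is reached, the entries equal to $h$ are still those of the
initial tableau. Call $h$ \emph{idle} if it is neither an entry of the initial
tableau nor the level of a cell. All but at most $2N$ indices are idle. By
Lemma~\ref{l:local}(c), a run $h,h+1,\dots,h'$ of idle indices just turns
every $h-1$ into $h'$, and this takes $O(N)$ operations. Along the run, the
$m_i$ vanish and the $\alpha_i$ are constant. So the partial sums in
Theorem~\ref{t:shortcut} are updated by one multiplication, and the index $j$
in \AlgL\ is located within a run by one division.

For decreasing $h$, call $h$ idle if $h-1$ is not an entry of the initial
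tableau. A run $h,h-1,\dots,h'$ of idle indices then turns every $h$ into
$h'-1$, and we argue in the same way.

(b) Call a round \emph{quiet} if its initial tableau $R$ has no entry $0$. By
Lemma~\ref{l:local}(c), a quiet round subtracts $1$ from all entries of $R$
and leaves $T$ unchanged. A run of quiet rounds can therefore be done at once:
its maximal length is $\min_\rho R_\rho$ going forwards, and
$\min_\rho(d(\rho)-1-R_\rho)$ going backwards.

Let $D_0$ be the smallest level of $\lambda/\mu$, so that
$D\le D_0+N-1\le ND_0$. A complete round that is not quiet has
$\sum_hm_h=\alpha_0\ge1$. It lowers $w_c(T)$ by $\sum_hh\,m_h\ge D_0$. On the
other hand, $J\le D$ complete rounds leading from $R$ to $R^*$ lower $w_c(T)$
by exactly $kJ+n(R^*)-n(R)$, which is at most $2ND$. So at most $2N^2$ of them
are not quiet, and (b) follows from (a).
\end{proof}

It remains to supply the argument $e$ of the shortcut. The data at hand will
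give it only modulo $k$, with a weight that is off by a multiple of $k$. A few
rounds make up the difference.

\begin{dfn}
A \emph{reserve} for $k$ is a weighted set $G$ partitioned into $k$-tuples
$(c_0,\dots,c_{k-1})$. Each tuple comes with numbers
$J_0,\dots,J_{k-1}\in\NN$ such that $\wt(c_e)+kJ_e-e$ does not depend on $e$.
\end{dfn}

We need two examples.
\begin{itemize}
\item[(I)] $G=\NN_{k+1}$. The tuples are given by $c_e=kt+e$ for $t\in\NN$,
and $J_e=k-1-e$.
\item[(II)] $G=\NN_d\times\NN_{d+1}$. The pairs $(t,t')$ with given values of
$\lfloor t/k\rfloor$, $\lfloor t'/k\rfloor$ and $z=(t+t')\bmod k$ form a
tuple, indexed by $e=t'\bmod k$. Up to a constant, the weight $d(t+t')+t'$ of
$c_e$ is $e$ for $e\le z$, and $e+dk$ for $e>z$. So we take $J_e=d$ for
$e\le z$, and $J_e=0$ for $e>z$.
\end{itemize}

\begin{thm}\label{t:reserve}
Let $G$ be a reserve for $k$. The following maps define a weight preserving
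bijection $A_0(\kappa)\times G\to B(\kappa)\times\NN_k\times G$ and its
inverse. Both stay within one tuple of $G$.
\end{thm}
\begin{itemize}
\item[\AlgR] Given $(x,c_e)$, run $J_e$ rounds on $x$, stopping at the first
exit. If an exit to $y\in B(\kappa)$ occurs after $g<J_e$ complete rounds,
return $(y,g,c_e)$. Otherwise we reach some $x^*\in A_0(\kappa)$. Compute
$(y,E)=\Psi(x^*,e)$, write $E=kg'+f$ with $0\le f<k$, and return
$(y,J_f+g',c_f)$.
\item[\AlgL] Let $(y,g,c_f)$ be given. If $g<J_f$, undo the exit and $g$
complete rounds to obtain $x$, and return $(x,c_f)$. Otherwise compute
$(x^*,e)=\Psi^{-1}(y,k(g-J_f)+f)$, undo $J_e$ complete rounds on $x^*$ to
obtain $x$, and return $(x,c_e)$.
\end{itemize}
\begin{proof}
Fix a tuple. By Theorem~\ref{t:round}, the pairs $(x,c_e)$ for which an exit
occurs correspond to the triples $(y,g,c_e)$ with $g<J_e$, and the weights
agree. The other pairs correspond to all $(x^*,e)\in A_0(\kappa)\times[k]$. By
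Theorem~\ref{t:shortcut} these correspond to all pairs $(y,E)$, and hence to
the triples $(y,g,c_f)$ with $g\ge J_f$. If $K$ is the common value of
$\wt(c_e)+kJ_e-e$, then
\[
  \wt(x)+\wt(c_e)=\wt(x^*)+e+K=\wt(y)+E+K=\wt(y)+k(J_f+g')+\wt(c_f).\qedhere
\]
\end{proof}

The maps $\theta_0$ and $\Psi$ read and change $T$ only in the corners of
$\kappa$. Hence Theorem~\ref{t:reserve} remains true if some other entries of
$T$ are omitted from both $A_0(\kappa)$ and $B(\kappa)$, and the omitted
entries may then serve as the reserve.

We encode SSYT in the usual way. List the cells of $P$ as
$\rho_N,\rho_{N-1},\dots,\rho_1$ by increasing entry, breaking ties by
increasing level. Put $\delta_k=1$ if $k<N$ and
$d(\rho_k)\le d(\rho_{k+1})$, and $\delta_k=0$ otherwise. Then there are
unique $g_1,\dots,g_N\in\NN$ with
\begin{equation}\label{eq:encode}
  P_{\rho_k}=\sum_{i\ge k}(g_i+\delta_i),\qquad\text{and so}\qquad
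  n(P)=\sum_{k=1}^Nk(g_k+\delta_k).
\end{equation}
Each $\rho_k$ is a corner of $\kappa_k=\{\rho_1,\dots,\rho_k\}$. Conversely,
every such ordering of the cells and every choice of the $g_k$ comes from
exactly one SSYT.

\begin{thm}\label{t:square}
Suppose that $\lambda/\mu$ contains a $2\times2$ square, and fix one. Then the
following maps satisfy the assertions of Theorem~\ref{t:main}.
\end{thm}
\begin{itemize}
\item[\AlgR] Let $(R,T)\in A_0(\lambda/\mu)$ be given. The two lower cells of
the square are not corners, and their levels are consecutive. Apply
Theorem~\ref{t:reserve} with $k=N$, using the entries of $T$ in these two
cells as a reserve of type (II), and put the new values back into these cells.
This removes a cell $\rho_N$, and it yields $g_N\in\NN$ and
$x\in A_{d(\rho_N)}(\kappa_{N-1})$.

FOR $k=N-1,\dots,1$, put $j=d(\rho_{k+1})$ and apply $\theta_j$ to
$x\in A_j(\kappa_k)$.
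\begin{itemize}
\item If an exit occurs, let $\rho_k$ be the removed cell, let $x$ be the
result, and put $g_k=0$.
\item Otherwise apply Theorem~\ref{t:reserve} to the result, using $g_{k+1}$
as a reserve of type (I). Let $(y,g,c)$ be the output and $\rho_k$ the removed
cell. Put $x=y$, $g_{k+1}=c$ and $g_k=g+1-\delta_k$.
\end{itemize}
Return the SSYT given by~\eqref{eq:encode}.
\item[\AlgL] Given $P$, compute the $\rho_k$, $\delta_k$ and $g_k$, and start
with the empty pair $x$.

FOR $k=1,\dots,N-1$, put $j=d(\rho_{k+1})$. If $g_k+\delta_k>0$, first apply
the inverse map of Theorem~\ref{t:reserve} to $(x,g_k+\delta_k-1,g_{k+1})$,
which gives new values of $x$ and $g_{k+1}$. In either case, replace $x$ by
$\theta_j^{-1}(x)$.

Finally apply the inverse map of Theorem~\ref{t:reserve} with $g=g_N$ and the
reserve of type (II).
\end{itemize}
\begin{proof}
Consider step $k<N$ of \AlgR. By Theorem~\ref{t:round}, the first case
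produces exactly the outputs with $\delta_k=0$ and $g_k=0$. By
Theorem~\ref{t:reserve}, the second case produces exactly those with
$g_k+\delta_k\ge1$. In the second case $\theta_j$ contributes the weight $k$,
and $g$ contributes $kg$. So the step is a weight preserving bijection
\[
  A_j(\kappa_k)\times\NN_{k+1}\longrightarrow
  \bigsqcup_{\rho_k\text{ corner of }\kappa_k}
  q^{k\delta_k}A_{d(\rho_k)}(\kappa_k-\rho_k)\times\NN_k\times\NN_{k+1},
\]
and step $k$ of \AlgL\ is its inverse. Composing all steps and
using~\eqref{eq:encode}, we get a bijection with $n(P)=n(R)+w_c(T)$.

Step $N$ uses at most $D$ rounds and one shortcut, so it takes $O(N^4)$
operations by Lemma~\ref{l:cost}(b). Each other step uses at most $N$ rounds
and one shortcut, so it takes $O(N^3)$ operations by Lemma~\ref{l:cost}(a).
All numbers that occur are $O(n(P)+N^2+ND)$.
\end{proof}

A connected skew diagram without a $2\times2$ square is a ribbon. Here a
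reserve for the first step may be missing, but there is a direct construction.
It combines an insertion in the style of Zeilberger's Algorithm~Z~\cite{AB}
with a cyclic rotation.

\begin{lem}\label{l:ribbon}
Theorem~\ref{t:main} holds for ribbons.
\end{lem}
\begin{proof}
The levels are $d,d+1,\dots,d+N-1$ for some $d$, and each occurs once. We read
a tabloid as a word $x_1\dots x_N$ in this order. It is a reverse SSYT if and
only if $\{i:x_i<x_{i+1}\}$ is the set of those $i$ for which cell $i+1$ lies
above cell $i$.

Given any $x\in\NN^N$, start with the infinite word $000\cdots$. For
$i=1,\dots,N$, insert a letter $1$ so that exactly $x_i$ letters precede it,
and let $r_i\in\{0,\dots,i-1\}$ be the number of ones among them. Let
$\pi_1\ge\dots\ge\pi_N\ge0$ be the numbers $x_i-r_i$ in decreasing order. They
count the zeros in front of each $1$, so $\pi$ determines the final word, and
$r$ tells us in which order to delete the ones. Thus $x\mapsto(r,\pi)$ is a
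bijection onto the set of all such pairs, and $\sum x_i=\sum r_i+\sum\pi_i$.

We have $x_i<x_{i+1}$ if and only if $r_i<r_{i+1}$, since both say that the
$(i+1)$-st one is inserted to the right of the $i$-th. Also, $x_i<d+i-1$ holds
for all $i$ if and only if $\pi_1<d$. Indeed, if each of the first $i-1$ ones
is preceded by fewer than $d$ zeros, then exactly $d+i-2$ letters precede the
$d$-th zero. So the $i$-th one lands in front of this zero if and only if
$x_i<d+i-1$.

Now let $(R,T)$ be given, and map $R$ to $(r,\pi)$. For $k=N,\dots,1$ we treat
a sequence $d>\pi_1\ge\dots\ge\pi_k\ge0$ together with the entry $t$ of $T$ at
level $L=d+k-1$. The numbers $\pi_i+k-i$ are distinct and lie in $[0,L)$. List
the nonnegative integers congruent to one of them modulo $L$ in increasing
order, skip the first $t$, and call the next $k$ of them $y_k<\dots<y_1$. This
is a bijection onto the sequences with $0\le y_k<\dots<y_1<y_k+L$: the
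residues give back $\pi$, and $t=\sum_i\lfloor y_i/L\rfloor$. The $y_i$ are
found by dividing $t$ by $k$. Put $g_k=y_k$ and $\pi'_i=y_i-y_k-(k-i)$ for
$i<k$. Then $g_k\in\NN$ and $d>\pi'_1\ge\dots\ge\pi'_{k-1}\ge0$ are arbitrary,
and
\[
  \sum_i\pi_i+Lt=\sum_i\pi'_i+kg_k .
\]
We continue with $\pi'$.

At the end, put $\tilde\pi_i=g_i+\dots+g_N$, and let $Q$ be the word
corresponding to $(r,\tilde\pi)$. We have obtained a bijection from the pairs
$(R,T)$ onto all reverse SSYT $Q$, with $n(Q)=n(R)+w_c(T)$. Finally,
evacuation is a norm preserving bijection between the reverse SSYT and the
SSYT of any skew shape, and it consists of $N$ ordinary jeu de taquin
slides~\cite[Theorem~2.1]{Rubey}. All these steps and their inverses take
$O(N^3)$ operations in total, on integers that are $O(n(P)+N^2+ND)$.
\end{proof}

Theorem~\ref{t:square} and Lemma~\ref{l:ribbon} together prove
Theorem~\ref{t:main}.

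\begin{rmk}
For $\mu=\emptyset$, the flagged tableaux are the reverse SSYT with entries
less than $a$. Subtracting $i-1$ from row $i$ turns $P$ into a reverse plane
partition. Pak's piecewise linear bijection~\cite{PakHook} turns the latter
into a tabloid weighted by hook lengths, and it is strongly polynomial too. So
we also get a strongly polynomial bijection for the hook-content formula in
the form treated in~\cite{Kr98}. For rectangles this is MacMahon's formula for
plane partitions in a box.
\end{rmk}

\section{A bijection for arbitrary permutations}\label{s:perm}
Let $w$ be a permutation of length $N\ge1$, and let $s_j$ be the transposition
$(j,j+1)$. A \emph{reduced word} of $w$ is a word $\mathbf d=d_1\dots d_N$
with $w=s_{d_1}\cdots s_{d_N}$. Any two reduced words are connected by
commutations and by braid moves $j,j+1,j\leftrightarrow j+1,j,j+1$. We call
$j$ a \emph{descent} of $w$ if some reduced word ends in $j$. Let
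$\comaj(\mathbf d)$ be the sum of all $k$ with $d_k<d_{k+1}$.

\begin{dfn}
We identify a finite set of positive integers with the word listing it in
decreasing order. A \emph{pipe dream} of $w$ is a sequence
$R=(U_0,U_1,\dots)$ of sets $U_v\subseteq\{v+1,v+2,\dots\}$ such that
$U_0U_1U_2\cdots$ is a reduced word of $w$. A \emph{factorization} of $w$ is a
sequence $P=(V_0,V_1,\dots)$ of sets of positive integers such that
$\cdots V_2V_1V_0$ is a reduced word of $w$. In both cases we regard a letter
$d$ in the $v$-th set as a cell of level $d$ with entry $v$. We store the
object as the list of its $N$ cells, and its norm is the sum of the entries.

For a finite multiset $M$ of positive integers, an \emph{$M$-tabloid} $T$ has
one entry $T_d\in\NN$ for each element $d$ of $M$, counted with multiplicity.
The entries are listed by increasing level $d$, and
$w_c(T)=\sum_{d\in M}dT_d$.
\end{dfn}

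The generating function of the pipe dreams is the principal specialization
$\Sch_w(1,q,q^2,\dots)$ of the Schubert polynomial~\cite{BJS,FS}. As
in~\eqref{eq:encode}, a factorization amounts to a reduced word $\mathbf d$
and numbers $g_1,\dots,g_N\in\NN$, and its norm is
$\comaj(\mathbf d)+\sum_kkg_k$. The identity conjectured by
Macdonald~\cite{Macdonald} and proved by Fomin and Stanley~\cite{FS} therefore
reads
\begin{equation}\label{eq:MFS}
  \Sch_w(1,q,q^2,\dots)
  =\sum_{\mathbf d}q^{\comaj(\mathbf d)}\prod_{k=1}^N\frac{1-q^{d_k}}{1-q^k}
  =\sum_Pq^{n(P)}\prod_{d\in P}(1-q^d).
\end{equation}
Let $M$ contain the multiset of letters of every reduced word of $w$. For
example, $M$ may contain $N$ copies of each letter that occurs. After division
by $\prod_{d\in M}(1-q^d)$, all terms of~\eqref{eq:MFS} are positive, and the
next theorem proves the resulting identity.

\begin{thm}\label{t:perm}
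For every $w$ and every such $M$, there is an explicit bijection between
\begin{itemize}
\item pairs $(R,T)$ of a pipe dream of $w$ and an $M$-tabloid, and
\item pairs $(P,T')$ of a factorization of $w$ and an
$(M\setminus P)$-tabloid,
\end{itemize}
such that $n(R)+w_c(T)=n(P)+w_c(T')$. Here $M\setminus P$ is $M$ with the
letters of $P$ removed. The bijection and its inverse take $O(N^4+|M|)$
operations, on integers of size polynomial in the input.
\end{thm}

For a skew diagram, list the levels of the cells so that each cell precedes
its left and upper neighbours. The resulting words are the reduced words of a
$321$-avoiding permutation, and every such permutation arises in this
way~\cite{BJS}. Pipe dreams then become flagged tableaux, and factorizations
become SSYT. If $M$ is the multiset of levels, $T'$ is empty and we recover
Theorem~\ref{t:main}.

For the proof we need a substitute for Lemma~\ref{l:local}. It is provided by
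the chute moves of Bergeron and Billey~\cite{BB}. The maps below are versions
of the intron mutation and the mitosis of Knutson and Miller~\cite{KM,Miller}.

Fix $j\ge1$ and a pipe dream $R$. For $p\ge j$, we say that \emph{column} $p$
is \emph{full} if $p\in U_{j-1}$ and $p+1\in U_j$. It has type $\tT$ if only
the first condition holds, type $\tB$ if only the second holds, and type $\tO$
if neither holds. List the types of the columns that are not full, for
increasing $p$. We shall see that $\tB\tT$ never occurs in this list. So the
list factors uniquely as
\[
  \tT^m\,(\tB^{u_1}\tO\,\tT^{v_1})\,(\tB^{u_2}\tO\,\tT^{v_2})\cdots .
\]
Put $m_j(R)=m$. Let $\tau_jR$ be obtained by exchanging $u_i$ and $v_i$ for
all $i$, while the full columns stay in place. For $0\le s<m$, let
$\varepsilon_j(R,s)$ be obtained from $\tau_jR$ by replacing the initial
$\tT^m$ by $\tB^{m-1-s}\tO\,\tT^s$.

\begin{lem}\label{l:pipes}
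These maps are well defined and take $O(N)$ operations.
Lemma~\ref{l:local} holds for them if we read ``pipe dreams of $w$'' for
$X(\kappa)$, ``descent $j$'' for ``corner of level $j$'', and $ws_j$ for
$\kappa-\rho$.
\end{lem}
\begin{proof}
Using only commutations, we can rearrange $U_{j-1}U_j$ into a product over the
columns, taken for decreasing $p$. Column $p$ contributes $s_ps_{p+1}$, $s_p$,
$s_{p+1}$ or $1$ according as it is full or of type $\tT$, $\tB$ or $\tO$. Let
$p<p'$, suppose that all columns strictly between them are full, and let $F$
be the product of those columns. Repeated braid moves give
\begin{equation}\label{eq:chute}
  s_{p'}F=Fs_{p+1}.
\end{equation}
If columns $p$ and $p'$ had types $\tB$ and $\tT$, the word would contain the
factor $s_{p'}Fs_{p+1}$, which is not reduced by~\eqref{eq:chute}. So $\tB\tT$
does not occur. Equation~\eqref{eq:chute} also shows that the exchange
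$\tO\tT\leftrightarrow\tB\tO$ preserves the product and the length of the
word. Hence any factor $\tB^u\tO\,\tT^v$ may be replaced by
$\tB^{u'}\tO\,\tT^{v'}$ with $u'+v'=u+v$. This proves (a), because
$\#_{j-1}$ counts the columns that are full or of type $\tT$, and $\#_j$ those
that are full or of type $\tB$. In the situations of (c) we have $m=0$, and
these exchanges move letters between the two sets without changing them.

Apply~\eqref{eq:chute} with $p=j-1$, and note that $s_j$ commutes with all
letters of $U_{j+1},U_{j+2},\dots$. We see that changing the first type in the
list from $\tT$ to $\tO$, or back, multiplies the permutation by $s_j$ on the
right. So $m>0$ implies that $j$ is a descent of $w$ and that
$\varepsilon_j(R,s)$ is a pipe dream of $ws_j$.

Conversely, let $j$ be a descent of $w$, and let $R'$ be a pipe dream of
$ws_j$. As $j$ is not a descent of $ws_j$, the list of $R'$ starts with a
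factor $\tB^u\tO\,\tT^s$. Change this factor first to $\tO\,\tT^{u+s}$ and
then to $\tT^{u+s+1}$. We get a word of length $N$ with product $w$, hence a
pipe dream $\tilde R$ of $w$. The pair $(\tau_j\tilde R,s)$ is the unique
preimage of $R'$. This proves (b).

Only $O(N)$ columns take part in any of these changes, and they are found by
merging the two sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:perm}]
If the letters of $w$ do not form an interval, then $w$ is a product of
commuting permutations whose letters do, and $R$, $P$ and $T$ split
accordingly. So assume that they form an interval. If the letters of some
reduced word are distinct, then $w$ belongs to a ribbon. We apply
Lemma~\ref{l:ribbon} and leave the surplus entries of $T$ unchanged.

Otherwise we run the algorithms of Section~\ref{s:skew}, translated as in
Lemma~\ref{l:pipes}. For a descent $j$ of the current permutation, the role of
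$T_\rho$ is played by the first remaining entry of $T$ of level $j$. Such an
entry exists: a reduced word of the current permutation ending in $j$,
followed by the letters removed so far, is a reduced word of $w$.
Theorems~\ref{t:round}, \ref{t:shortcut} and~\ref{t:reserve} and
Lemma~\ref{l:cost} rely only on Lemma~\ref{l:local} and on the levels lying in
an interval of at most $N$ integers, so they remain valid. In
Theorem~\ref{t:square}, the removed letters $d_N,\dots,d_1$ and the numbers
$g_k$ encode $P$, and the entries of $T$ that are left at the end form $T'$.

The square was needed only to provide two entries of $T$ of consecutive levels
that the first step does not otherwise use. Call an element $j$ of $M$
\emph{spare} if it is repeated in $M$ or is not a descent of $w$. It suffices
to find two consecutive spare levels. We then take the smallest such pair and
use the last entry of $T$ at each of the two levels.

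If some reduced word of $w$ admits a braid move on $j$ and $j+1$, both letters
are repeated in $M$. If none does, all reduced words are connected by
commutations. Take two consecutive occurrences of a letter $j$ in one of them;
this letter is spare. As the word is reduced, a letter $j'=j\pm1$ lies between
the two occurrences. Either $j'$ is repeated, or its only occurrence precedes
a letter $j$ in every reduced word, so that it is not a descent. In both cases
$j'$ is spare.
\end{proof}

One may ask whether the leftover tabloid $T'$ can be avoided by choosing the
levels of $T$ differently. In general it cannot. Let
$F_w(q)=\sum_Pq^{n(P)}$, summed over the factorizations of $w$. Let
$1^a\times w$ be the permutation whose reduced words are those of $w$ with $a$
added to every letter. This shift does not change $F_w$.

\begin{thm}\label{t:sharp}
If $w$ avoids the pattern $321$, then
$\Sch_{1^a\times w}(1,q,q^2,\dots)/F_w(q)$ is a finite product of factors
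$1-q^h$ with $h\ge1$, for every $a\ge0$. If $w$ contains $321$, then for all
sufficiently large $a$ it is not such a product.
\end{thm}
\begin{proof}
A permutation avoids $321$ if and only if none of its reduced words admits a
braid move~\cite[Theorem~2.1]{BJS}. In that case all reduced words have the
same letters, and the first claim follows from~\eqref{eq:MFS}.

Put $\sigma(\mathbf d)=\sum_kd_k$. We first show that a single reduced word
maximizes both $\sigma$ and $\comaj$. Let $\ell_i$ be the number of $p>i$ with
$w(p)<w(i)$. Read from right to left, a reduced word sorts the sequence
$w(1),w(2),\dots$, the letter $d$ exchanging positions $d$ and $d+1$. Each
letter moves one value to the right, and $w(i)$ moves to the right $\ell_i$
times. The $(r+1)$-st of these moves uses a letter at most $i+r$. Two of them
cannot lie in the same increasing factor of the word, because a value moved by
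the letter $d$ is not touched by smaller letters. So if the $(r+1)$-st move is
made by $d_k$, there are at least $r$ indices $p\ge k$ with $d_p>d_{p+1}$.
Summing over all letters, we get
\[
  \sigma(\mathbf d)\le\sum_i\sum_{0\le r<\ell_i}(i+r),\qquad
  \binom N2-\comaj(\mathbf d)\ge\sum_i\sum_{0\le r<\ell_i}r .
\]
Both bounds are attained by $\cdots I_2I_1I_0$, where $I_r$ lists the numbers
$i+r$ with $\ell_i>r$ in increasing order. This is a reduced word of $w$,
since it arises by commutations from the standard reduced word, which is the
concatenation of the words $i+\ell_i-1,\dots,i+1,i$ for $i=1,2,\dots$.

Now let $w$ contain $321$. A braid move changes $\sigma$, so the mean
$\bar\sigma$ of $\sigma$ over all reduced words is less than its maximum
$\sigma_{\max}$. Put $f(q)=\sum_{\mathbf d}q^{\comaj(\mathbf d)}$, and suppose
that the quotient equals $\prod_{i=1}^L(1-q^{h_i})$. By~\eqref{eq:MFS},
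\[
  \sum_{\mathbf d}q^{\comaj(\mathbf d)}\prod_{k=1}^N(1-q^{a+d_k})
  =f(q)\prod_{i=1}^L(1-q^{h_i}).
\]
Dividing by $(1-q)^N$ and letting $q\to1$, we find that $L=N$ and that
$\prod_ih_i$ is the mean of $\prod_k(a+d_k)$. Hence
\[
  \prod_ih_i=a^N+\bar\sigma a^{N-1}+O(a^{N-2}).
\]
Subtracting $f(q)$ from both sides and comparing the terms of lowest degree
shows that $h_i>a$ for all $i$. The leading terms of the summands on the left
all have the same sign, so the previous paragraph and a comparison of degrees
give $\sum_ih_i=Na+\sigma_{\max}$. Consequently
$\prod_ih_i\ge a^N+\sigma_{\max}a^{N-1}$, which is impossible for large $a$.
\end{proof}

\appendix
\renewcommand\thesection{Appendix \Alph{section}:}
\section{A worked example}
We apply Theorem~\ref{t:square} to the shape $(2,2)$ with $a=3$. The levels
are $\tab{3&4\\2&3}$, and we take
\[
  R=\tab{2&1\\1&0},\qquad T=\tab{1000&500\\201&301},\qquad
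  n(R)+w_c(T)=6309 .
\]
Rubey's algorithm performs $n(T)=2002$ modified slides on this pair.

In step $k=4$ the reserve is $(t,t')=(201,301)$, with $d=2$. So $e=1$, $z=2$
and $J_1=2$. The two rounds are
\[
  \tab{2&1\\1&0}\xrightarrow{\ m_3=1\ }\tab{2&1\\0&0}
  \xrightarrow{\ m_3=2\ }\tab{2&2\\1&0},
\]
and they lower the top left entry of $T$ to $997$. In the shortcut we have
$j=1$, $S=\tab{2&2\\1&0}$, $u=1$, $S^2=\tab{2&1\\1&0}$ and $m_3=1$. Hence
$(h,s,r)=(3,0,1)$ and $E=3\cdot997+1=4\cdot748+0$. The top left cell is
removed, we get $g_4=J_0+748=750$, and the reserve becomes $c_0=(202,300)$.

In the remaining steps $\theta_j$ makes no exit, and the shortcut is reached
each time. The table shows all four steps. The pair $(R^*,T^*)$ is the input
of the shortcut, and a dot marks a removed cell.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|cccc}
 k&4&3&2&1\\\hline
 \text{reserve before}&(201,301)&g_4=750&g_3=667&g_2=200\\
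 (e,J_e)&(1,2)&(0,2)&(1,0)&(0,0)\\
 R^*&\tab{2&2\\1&0}&\tab{\cdot&2\\1&1}&\tab{\cdot&\cdot\\1&1}
   &\tab{\cdot&\cdot\\\cdot&1}\\
 T^*&\tab{997&500\\201&301}&\tab{\cdot&499\\200&300}
   &\tab{\cdot&\cdot\\200&300}&\tab{\cdot&\cdot\\\cdot&300}\\
 (h,s,r)&(3,0,1)&(4,0,0)&(2,1,1)&(3,0,1)\\
 R'&\tab{\cdot&1\\1&0}&\tab{\cdot&\cdot\\1&1}&\tab{\cdot&\cdot\\\cdot&1}
   &\emptyset\\
 E&2992&1996&401&901\\
 \text{reserve after}&(202,300)&g_4=751&g_3=667&g_2=200\\
 (g_k,\delta_k)&(750,0)&(667,0)&(200,1)&(902,0)
\end{array}
\]
The final values of $g_k+\delta_k$ for $k=4,3,2,1$ are $751$, $667$, $201$ and
$902$. By~\eqref{eq:encode},
\[
  P=\tab{751&1418\\1619&2521},\qquad n(P)=6309 .
\]
For the inverse map, read the columns from right to left, each from bottom to
top.

\end{document}
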